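# Spontaneous symmetry breaking and stable Townes solitons in the Lugiato-Lefever equation with a double tightly focused pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Lugiato-Lefever (LL) equation driven by two equal point pumps, or "hot spots" (HSs), with phase shift $\chi$. Previous work found symmetry breaking (SB) for $0<\chi<\pi$ and concluded that the bound states are always symmetric for $\chi=0$ and $\pi$. We prove that exponentially stable asymmetric states exist in these two cases as well. For cubic self-focusing with weak loss and pump, we obtain in closed form the critical separation of the HSs, the asymmetry, and the window of pump strengths in which these solitons are stable. For quintic self-focusing, we prove that an HS stabilizes the Townes soliton at arbitrarily small loss. A widely separated HS pair then supports, for every $\chi$, two stable states with almost complete SB of opposite signs.

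## I. Introduction

A soliton in a passive optical cavity balances diffraction against self-focusing, and loss against an external pump. The standard model is the Lugiato-Lefever (LL) equation [1]. When the loss and pump are weak, its solitons are phase-locked solitons of the nonlinear Schrödinger (NLS) equation [2]. For a uniform pump their stability was proved in Ref. [3].

A tightly focused beam may be modeled by a delta-function, or "hot spot" (HS) [4]. Dos Santos, Kumar, Cardoso and Malomed [5] introduced the model with two equal HSs and a phase shift $\chi$ between them. Their simulations showed symmetry breaking (SB) for $0<\chi<\pi$ in the presence of loss, which they explained by the linear solution at zero mismatch. They concluded that the state is always symmetric for $\chi=0$ and $\pi$. They also found stable states numerically for the quintic nonlinearity.

The SB in Ref. [5] is imposed by the pump, because the equation is reflection-invariant only for $\chi=0$ and $\pi$. *Spontaneous* SB under a single smooth pump pulse is known from experiments [6] and from studies based on computed states [7,8]. In particular, Hendry *et al.* [8] found numerically that, at large mismatch, solitons are trapped where the local pump is near their existence threshold.

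The closest rigorous result is due to Bengel and de Rijk [9]. They treat the cubic equation with a weak, smooth periodic pump, and decide stability from a first-order $2\times2$ matrix, assumed to be nonsingular. For the HS pair with $\chi=0$ or $\pi$, that approach finds every off-center soliton unstable, except at one point where the matrix vanishes. It also does not cover the quintic case, in which the NLS soliton is the collapse-prone Townes soliton (TS). In the analogous two-dimensional cubic problem with a uniform pump, stable solitons have been found numerically [10].

Here we resolve both degenerate situations. Theorem 1 proves stable spontaneous SB at $\chi=0$ and $\pi$, and identifies all off-center solitons that can be limits of stable states. Theorem 2 proves that an HS stabilizes the TS, and that either sign of SB can be realized for any $\chi$. Simulations started from the zero field, as in Ref. [5], preserve the symmetry of the equation and thus miss spontaneous SB.

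Section II presents the model, the exact SB for weak fields, and a stability criterion. The cubic and quintic systems are treated in Sections III and IV. Section V concludes the paper.

## II. The model

### A. The LL equation with a pair of HSs

The model of Ref. [5] is

$$
u_t=-\alpha u+\frac i2u_{xx}+i\sigma\left(|u|^{2n}-\eta^{2n}\right)u+\epsilon\left[e^{-i\chi/2}\delta\!\left(x+\tfrac l2\right)+e^{i\chi/2}\delta\!\left(x-\tfrac l2\right)\right],\tag{1}
$$

with loss $\alpha>0$ and $n=1$ (cubic) or $n=2$ (quintic). The mismatch is $\Delta=\sigma\eta^{2n}$. The asymmetry is measured by $\mathrm{SB}=(P_+-P_-)/(P_++P_-)$, where $P_\pm=\int_{\pm x>0}|u|^2dx$.

Except in Section II B, we take $\sigma,\Delta>0$. Set $u=(n+1)^{1/2n}\eta e^{i\chi/2}\psi$, and use $\sqrt{2\Delta}\,x$ and $\Delta t$ as the new $x$ and $t$. Then

$$
\psi_t=-\gamma\psi-i\mathcal N(\psi)+2h\mu,\qquad \mathcal N(\psi)=-\psi_{xx}+\psi-(n+1)|\psi|^{2n}\psi,\tag{2}
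$$

where

$$
\mu=\delta(x-d)+e^{-i\chi}\delta(x+d),\quad \gamma=\frac\alpha\Delta,\quad d=l\sqrt{\frac\Delta2},\quad h=\frac{\epsilon}{(n+1)^{1/2n}\eta\sqrt{2\Delta}}.
$$

The NLS soliton is $Q=\operatorname{sech}^{1/n}(nx)$. We write $Q_\xi=Q(x-\xi)$ and $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$.

A stationary state $U\in H^1(\mathbb R)$ is called *stable* if every solution starting close enough to it is global and obeys $\|\psi(t)-U\|_{H^1}\le Ce^{-ct}\|\psi(0)-U\|_{H^1}$ for some $C,c>0$.

### B. Weak fields

For any $\sigma$ and $\Delta$, and small $\epsilon$, the contraction principle gives a unique small stationary solution of Eq. (1). To leading order it is

$$
u=-\frac{i\epsilon}{k}\left[e^{-i\chi/2-k|x+l/2|}+e^{i\chi/2-k|x-l/2|}\right],\qquad k=k_1-ik_2=\sqrt{2(\Delta-i\alpha)},
$$

with $k_{1},k_2>0$. The interference term in $|ku/\epsilon|^2$ equals $2e^{-2k_1|x|}\cos(\chi\mp k_2l)$ at $\pm x>l/2$, and $2e^{-k_1l}\cos(\chi-2k_2x)$ between the HSs. Integration gives

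$$
\lim_{\epsilon\to0}\mathrm{SB}=\frac{\sin\chi\,\left[\sin k_2l+(k_1/k_2)(1-\cos k_2l)\right]}{e^{k_1l}+\cos\chi\,\left[\cos k_2l+(k_1/k_2)\sin k_2l\right]}.\tag{3}
$$

For $\Delta<0$ and $\alpha\to0$, this tends to $\sin\chi\sin k_0l/(1+\cos\chi\cos k_0l)$, with $k_0=\sqrt{2|\Delta|}$. If $\sin k_0l\ne0$, the limit equals $1$ at $\chi=\pi-k_0l$, as for a two-element antenna. Thus the imposed SB need not vanish with the loss. It does vanish at $\chi=0$ and $\pi$, where any SB must be nonlinear in origin.

### C. A stability criterion

The linearization of Eq. (2) about $U$ is $A-\gamma$, where $A=-i\mathcal N'(U)$ acts on real and imaginary parts and is then complexified. An eigenvalue $\Lambda$ of $A$ gives the growth exponent $\lambda=\Lambda-\gamma$. Since $A$ is Hamiltonian, its spectrum is invariant under $\Lambda\to-\Lambda$ and $\Lambda\to\bar\Lambda$.

**Lemma.** *There is $r>0$ such that, if $U$ is close enough in $H^1$ to a soliton $e^{i\theta}Q_\xi$, then $A$ has exactly $2n+2$ eigenvalues in $|\Lambda|<r$, counted with multiplicity. If $U$ is stationary and all of them have $\operatorname{Re}\Lambda<\gamma$, then $U$ is stable.*

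*Proof.* We use Weinstein's theorem [11]. For $U=Q$ and $n=1,2$, zero is an isolated eigenvalue of $A$ of algebraic multiplicity $2n+2$. On the complementary invariant subspace, $\langle\mathcal N'(Q)w,w\rangle\ge c\|w\|_{H^1}^2$ with $c>0$.

A small change of $U$ in $H^1$ changes $A$ by a small bounded operator on $H^1$. The spectral projection $\Pi$ for a small disc $|\Lambda|<r$ therefore keeps its rank, and $\langle\mathcal N'(U)w,w\rangle$ stays coercive on $\ker\Pi$. This form is conserved by $e^{tA}$, so $e^{tA}$ is bounded on $\ker\Pi$. By the eigenvalue assumption, $e^{t(A-\gamma)}$ then decays exponentially on all of $H^1$.

The pump cancels in the equation for $w=\psi-U$, which reads $w_t=(A-\gamma)w+O(\|w\|_{H^1}^2)$ in the algebra $H^1$. Duhamel's formula completes the proof. ∎

For such a state, $A-\gamma:H^1\to H^{-1}$ is invertible. The state therefore persists and remains stable under small changes of all parameters, and when the delta-functions are replaced by sufficiently narrow Gaussians.

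## III. The double-HS system with the cubic nonlinearity

### A. Stable asymmetric solitons

Let $n=1$ and $\chi=0$ or $\pi$, and put $s=e^{-i\chi}=\pm1$. Equation (2) is then invariant under $\psi(x)\to s\psi(-x)$. The overlap of the soliton with the pump, $F(\xi)=\int\mu Q_\xi\,dx$, is

$$
F=\frac{2\cosh d\cosh\xi}{\cosh^2\xi+\sinh^2d}\quad(\chi=0),\qquad F=\frac{2\sinh d\sinh\xi}{\sinh^2\xi+\cosh^2d}\quad(\chi=\pi).
$$

It has at most one critical point $\xi_*>0$, which is a maximum, with value $F_*$:

| | exists for | $\xi_*$ | $F_*$ | $\tanh\xi_*$ |
|---|---|---|---|---|
| $\chi=0$ | $\sinh d>1$ | $\cosh\xi_*=\sinh d$ | $\coth d$ | $(1-\operatorname{csch}^2d)^{1/2}$ |
| $\chi=\pi$ | all $d>0$ | $\sinh\xi_*=\cosh d$ | $\tanh d$ | $(1+\operatorname{sech}^2d)^{-1/2}$ |

Put $m=(2-F_*^2)^{1/2}=(\tanh\xi_*)^s$. Differentiation gives $F''(\xi_*)=-m^2F_*$. Finally, define

$$
\kappa=d-\frac{\xi_*}m-\frac{d\,(1-F_*)^2}{2F_*^2}+\frac{1-F_*}{2F_*(1+F_*)}.\tag{4}
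$$

**Theorem 1.** *Fix $d>0$ and $\chi\in\{0,\pi\}$.*

*(a) Suppose that stationary states without growing eigenmodes converge in $H^1$ to $e^{i\theta}Q_\xi$, with $\xi\neq0$, along a sequence with $\gamma,h\to0$. Then $\xi_*$ exists, $\xi=\pm\xi_*$, and $\gamma/h\to F_*$.*

*(b) Conversely, let $\xi_*$ exist and $\kappa\ne0$. Let $\tau$ range over a compact subset of $(0,\infty)\setminus\{1,\coth2\xi_*\}$. For all small $\gamma>0$ there is a pump strength, continuous in $\tau$,*

$$
h=\frac\gamma{F_*}\left[1+\frac{|\kappa|\gamma}2\left(\tau+\frac1\tau\right)+O(\gamma^{3/2})\right],\tag{5}
$$

*for which Eq. (2) has two mirror-image stationary states with*

$$
\mathrm{SB}=\pm\tanh\xi_*+O(\gamma^{1/2}).\tag{6}
$$

*They are stable if $1<\tau<\coth2\xi_*$. Otherwise they have a growing eigenmode.*

*(c) For $\chi=0$, $\kappa<0$ whenever $\sinh d>1$. For $\chi=\pi$, $\kappa$ vanishes for at most finitely many $d$.*

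To leading order, the stability window is thus

$$
1<\frac{F_*h/\gamma-1}{|\kappa|\gamma}<\coth4\xi_*.\tag{7}
$$

In the original units, in-phase pumps require $l>\sqrt{2/\Delta}\,\ln(1+\sqrt2)$. For antiphase pumps the limiting $|\mathrm{SB}|$ exceeds $1/\sqrt2$, however close the HSs are.

### B. The balance equations

Write $\psi=e^{i\theta}\phi$, $p=h\sin\theta$ and $q=h\cos\theta$. Stationary states obey

$$
\mathcal N(\phi)=i\gamma\phi-2(p+iq)\mu.\tag{8}
$$

The kernel of $L_0=\mathcal N'(Q_\xi)$ is spanned by $e_1=iQ_\xi$ and $e_2=Q_\xi'$. For bounded $\xi$ and small $(p,q,\gamma)$, the implicit function theorem gives a unique $\phi$ near $Q_\xi$, with $\phi-Q_\xi\perp e_{1},e_2$, that solves Eq. (8) up to a term $c_1e_1+c_2e_2$. It depends smoothly on the parameters in $H^1(\mathbb R)\cap H^2(\mathbb R\setminus\{\pm d\})$. Every stationary state close to a soliton has this form.

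Functions that jump at an HS are assigned their mean value there. With this convention, $\langle\mathcal N(\phi),i\phi\rangle=\langle\mathcal N(\phi),\phi'\rangle=0$. Since $i\phi$ and $\phi'$ are close to $e_1$ and $e_2$, the conditions $c_1=c_2=0$ are equivalent to the power and momentum balances

$$
B_1\equiv\gamma\|\phi\|_{L^2}^2-2\operatorname{Im}\Big[(p+iq)\!\int\!\mu\bar\phi\Big]=0,\qquad
B_2\equiv\operatorname{Re}\Big[(p+iq)\!\int\!\mu\bar\phi'\Big]-\frac\gamma2\operatorname{Im}\!\int\!\bar\phi\phi'=0 .
$$

To first order, $B_1=2\gamma-2qF(\xi)$ and $B_2=-pF'(\xi)$.

Under $(\phi,q,\gamma)\to(\bar\phi,-q,-\gamma)$, $B_1$ is odd and $B_2$ is even. Near $\xi_*$, we may therefore solve $B_1=0$ for $q$ as an odd function of $\gamma$:

$$
q=\gamma\left[1/F(\xi)+O(|p|+\gamma^2)\right].\tag{9}
$$

The remaining equation is even in $\gamma$:

$$
B_2=-pF'(\xi)+\gamma^2\Gamma(\xi)+O(p^2+|p|\gamma^2+\gamma^4)=0.\tag{10}
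$$

We now show that $\Gamma(\xi_*)=m\kappa$. In this calculation $Q$ stands for $Q_{\xi_*}$.

At $p=0$ we have $\phi=Q+i\gamma g+O(\gamma^2)$, where $g$ is real and $-g''+g-2Q^2g=Q-2\mu/F_*$. The flux $j=Qg'-Q'g$ then satisfies

$$
j'=-Q^2+\frac{2Q\mu}{F_*},\qquad \Gamma(\xi_*)=\frac1{F_*}\int\mu g'-\frac12\int j.\tag{11}
$$

Let $a=\operatorname{sech}(d-\xi_*)$ and $b=s\operatorname{sech}(d+\xi_*)$. The condition $F'(\xi_*)=0$ reads $a\tanh(d-\xi_*)=b\tanh(d+\xi_*)$. Squaring it and using $a>|b|$, we find

$$
a^2+b^2=1,\qquad \tanh(d-\xi_*)=b,\qquad\tanh(d+\xi_*)=a .
$$

Hence $a+b=F_*$, $a-b=m$ and $2ab=F_*^2-1$.

Integrating Eq. (11) gives $j=-\tanh(x-\xi_*)-m/F_*$ between the HSs. The mean values at the HSs are $j(d)=b(1/F_*-1)$ and $j(-d)=a(1-1/F_*)$. Since $g'=Q'g/Q+j/Q$ and $(g/Q)'=j/Q^2$,

$$
\int\mu g'=-ab\int_{-d}^d\frac{j}{Q^2}\,dx+\frac{j(d)}a+\frac{j(-d)}b
=m\left[\frac{d(F_*^2-1)}{2F_*}-\frac1{F_*+1}-\frac12\right]+\frac{2m}{F_*+1}.
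$$

Also $-\frac12\int j=\frac12\int(x-\xi_*)j'=md/F_*-\xi_*$. Substitution in Eq. (11) yields $\Gamma(\xi_*)=m\kappa$.

### C. The small eigenvalues

Power balance gives $\gamma=O(h)$, so $w=\phi-Q_\xi=O(h)$. Let $J$ denote multiplication by $i$, regarded as a real operator. The eigenvalue problem is $(\mathcal N'(\phi)-\Lambda J)y=0$.

Eliminating the part of $y$ orthogonal to $e_1,e_2$ leaves $\det S(\Lambda)=0$, where $S$ is an analytic $2\times2$ matrix. Because $\langle e_k,Je_l\rangle=0$,

$$
S_{kl}=\Lambda^2\langle Je_k,L_0^{-1}Je_l\rangle+\langle w,\mathcal N''(Q_\xi)[e_k,e_l]\rangle+O(|\Lambda|^3+h|\Lambda|+h^2).
$$

The first term follows from $L_0(xQ)'=-2Q$ and $L_0(ixQ)=-2iQ'$, in coordinates centered at $\xi$.

For the second term, differentiate $\mathcal N(e^{i\theta}Q(x+x_0))=0$ twice in $(\theta,x_0)$. This gives $\mathcal N''[e_k,e_l]=-L_0e_{kl}$, with $e_{11}=-Q_\xi$, $e_{12}=iQ_\xi'$ and $e_{22}=Q_\xi''$. Equation (8) gives $L_0w=i\gamma Q_\xi-2(p+iq)\mu+O(h^2)$. Consequently,

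$$
S=\begin{pmatrix}-\frac12\Lambda^2-2pF&-2qF'\\-2qF'&\frac12\Lambda^2+2pF''\end{pmatrix}+O(|\Lambda|^3+h|\Lambda|+h^2).\tag{12}
$$

The leading part is the point-pump counterpart of the matrix in Ref. [9].

*Proof of Theorem 1(a).* In the limit, the balance equations give $\gamma/h\to F\cos\theta$ and $F'\sin\theta=0$. With $\Lambda^2=4hZ$, the equation $\det S=0$ tends to

$$
(Z+F\sin\theta)(Z+F''\sin\theta)+F'^2\cos^2\theta=0.
$$

By Rouché's theorem, any root outside $(-\infty,0]$ produces an eigenvalue with $\operatorname{Re}\Lambda\sim h^{1/2}\gg\gamma$, which is a growing mode.

If $F'\ne0$, then $\sin\theta=0$ and $Z=\pm iF'$, so this case is excluded. Thus $\xi=\pm\xi_*$, where $FF''<0$. One root is then positive unless $\sin\theta=0$. Hence $\sin\theta=0$ and $\gamma/h\to F_*$. ∎

### D. The stability window

At the point left open by part (a), the first-order terms in Eq. (12) all vanish. The second-order term in Eq. (10) selects the scale on which stability is decided.

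*Proof of Theorem 1(b).* Choose

$$
p=s\,\gamma^{3/2}F_*^{-1}\sqrt{|\kappa|/\tau},\qquad \xi=\xi_*+\gamma^{1/2}Y.
$$

After division by $\gamma^2$, Eq. (10) is smooth in $(\gamma^{1/2},Y,\tau)$ and reads

$$
s\,m^2\sqrt{|\kappa|/\tau}\;Y+m\kappa+O(\gamma^{1/2})=0.
$$

The implicit function theorem gives a solution with $m^2Y^2=|\kappa|\tau+O(\gamma^{1/2})$. By Eq. (9),

$$
q=\frac\gamma{F_*}\left[1+\tfrac12|\kappa|\gamma\tau+O(\gamma^{3/2})\right],\qquad \frac{p^2}{q^2}=\frac{|\kappa|\gamma}\tau+O(\gamma^2).
$$

Now $h=(p^2+q^2)^{1/2}$ gives Eq. (5). The state is $Q_{\xi_*}+O(\gamma^{1/2})$, which gives Eq. (6). Reflection produces the second state.

Next set $\Lambda^2=4pF_*Z$, so that $\Lambda=O(\gamma^{3/4})$. The displayed entries in Eq. (12) are of order $\gamma^{3/2}$, and the error is $O(\gamma^{7/4})$. The equation $\det S=0$ therefore tends to

$$
(Z+1)(Z-m^2)+m^2\tau^2=0.\tag{13}
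$$

The product of the roots is $m^2(\tau^2-1)$ and the discriminant is $(1+m^2)^2-4m^2\tau^2$. Their sum, $m^2-1$, has sign $-s$, opposite to that of $p$. So the two values of $\Lambda^2$ are negative and distinct exactly when

$$
1<\tau<\frac{1+m^2}{2m}=\coth2\xi_*.
$$

In this range, Rouché's theorem gives four eigenvalues that lie, on the scale $\gamma^{3/4}$, near four distinct imaginary points. By the Lemma they are simple and are all the small eigenvalues. The symmetry $\Lambda\to-\bar\Lambda$ forces each of them to be *exactly* imaginary. Thus $\operatorname{Re}\Lambda=0<\gamma$, and the Lemma gives stability.

For $\tau<1$, one value of $\Lambda^2$ is positive. For $\tau>\coth2\xi_*$, both are nonreal. In either case some eigenvalue has $\operatorname{Re}\Lambda\sim\gamma^{3/4}\gg\gamma$. ∎

*Proof of Theorem 1(c).* For $\chi=0$, the last two terms in Eq. (4) are negative, so it suffices to show that $H=\xi_*-md$ is positive. This function vanishes at $\sinh d=1$ and as $d\to\infty$. Its derivative with respect to $d$ is

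$$
H'=\frac{F_*^2-1}{m}\left[\frac{3-e^{-2d}}2-d\coth d\right].
$$

The bracket is strictly concave on $(0,\infty)$ and vanishes at $d=0$. It can therefore change sign only once, from plus to minus. Hence $H>0$.

For $\chi=\pi$, the last two terms in Eq. (4) add up to

$$
\frac{(1-F_*)\,[F_*-d(1-F_*^2)]}{2F_*^2(1+F_*)},
$$

which is positive and tends to zero as $d\to0$. Thus $\kappa\to-\ln(1+\sqrt2)/\sqrt2$ as $d\to0$. For large $d$, $md-\xi_*\sim2(d-1)e^{-2d}$, so $\kappa>0$. The zeros of the analytic function $\kappa(d)$ lie in a compact subinterval of $(0,\infty)$ and are finite in number. ∎

## IV. The double-HS system with the quintic nonlinearity

For $n=2$, $Q=\operatorname{sech}^{1/2}(2x)$ is the TS, which is unstable in the NLS equation. The pump and loss together can stabilize it.

**Theorem 2.** *Let $n=2$. For every sufficiently small $\gamma>0$ there exist $h=\frac\pi4\gamma[1+O(\gamma^2)]$ and $d_0$ with the following property. For all $d>d_0$ and all $\chi$, Eq. (2) has two stable stationary states. They lie within $O(\gamma)$ in $H^1$ of solitons centered at $x=\pm d$, and*

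$$
\mathrm{SB}=\pm\left[1-O(\gamma^2)\right].
$$

*The same holds for $n=1$, with $h=\gamma[1+O(\gamma^2)]$.*

We first construct a stable TS for one HS, and then add the second HS.

### A. The state pinned to one HS

Take $\mu=\delta(x)$ and look for an even solution of Eq. (8). On $x>0$, write $\phi=Re^{i\vartheta}$ with $\vartheta(0)=0$, and put

$$
\rho=R^2,\qquad v=\vartheta',\qquad \Omega=1+v^2,\qquad M(x)=\int_x^\infty\rho .
$$

Then

$$
R''=\Omega R-3R^5,\qquad j\equiv\rho v=\gamma M,\qquad R'(0)=p,\qquad R(0)v(0)=q.\tag{14}
$$

The stable manifold theorem provides a decaying solution near $Q$, smooth in $\gamma$ and unique up to a phase and a shift. Since $Q''(0)=-2\ne0$, the shift can be chosen to give any small $p$. The last condition in Eq. (14) then defines $q$, and hence $h$.

We take $p=\hat p\gamma^2$. By conjugation symmetry, $R$ is even in $\gamma$ and $v$ is odd. Thus $R=Q+O(\gamma^2)$ and $q=\pi\gamma/4+O(\gamma^3)$.

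At $\gamma=0$ we have $\rho=\operatorname{sech}2x$, $M=\arctan e^{-2x}$ and $\rho=\sin2M$. We will need these integrals over $x>0$, where $G=0.9159\ldots$ is Catalan's constant:

$$
\int\rho=\frac\pi4,\quad\int x\rho=\int M=\frac G2,\quad\int x^2\rho=2\int xM=\frac{\pi^3}{64},\quad\int\frac{M^2}\rho=\frac{\pi\ln2}8.\tag{15}
$$

The last one follows from $\int_0^{\pi/2}t^2\csc^2t\,dt=\pi\ln2$.

### B. Two exact identities

Consider a perturbation $e^{i\vartheta}(f+iR\beta)e^{\lambda t}$, and put $\nu=\lambda+2\gamma$ and $z=\lambda\nu$. The linearized equations on $x>0$ are

$$
L_+f=-R\,\delta\Omega,\qquad \delta j\equiv\rho\beta'+v\,\delta\rho=\tfrac12\nu\,\delta M.\tag{16}
$$

Here $L_+=-\partial_x^2+\Omega-15R^4$, $\delta\Omega=\lambda\beta+2v\beta'$, $\delta\rho=2Rf$ and $\delta M=\int_x^\infty\delta\rho$. They imply the linearized momentum law

$$
\rho\,\delta\Omega'+\Omega'\delta\rho=\nu\,\delta j+2\left(2v\,\delta j-v^2\delta\rho\right)'.\tag{17}
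$$

Equation (14) gives $L_+R'=-\Omega'R$ and $L_+(R/2+xR')=-(2\Omega+x\Omega')R$. Apply Green's formula to $f$ and each of these two functions, integrate by parts, and use Eq. (17). The results are

$$
-R''(0)f(0)=\tfrac12\lambda\rho(0)\beta(0)-v(0)\delta j(0)+\frac\nu2\int\delta j-pf'(0),\tag{18}
$$

$$
\delta M(0)=\tfrac12R(0)f'(0)-\tfrac32pf(0)-\frac\nu2\int x\,\delta j+2\int v\,\delta j-2\int v^2\delta\rho.\tag{19}
$$

Every integral carries two small factors. These identities therefore give third-order boundary values from first-order profiles.

For small parameters, the decaying solutions $(f,R\beta)$ form a two-dimensional space, smooth in $(p,\gamma)$ and analytic in $\lambda$. The functions $\delta\rho$ and $\delta j$ decay exponentially, together with their parameter derivatives, while $v$ and its parameter derivatives are bounded. Taylor expansion under the integrals is therefore legitimate.

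At $p=\gamma=\lambda=0$, the space is spanned by $(f,\beta)=(Q',0)$ and $(0,1)$. Thus $f'(0)$ and $\beta(0)$ serve as coordinates on it. Below, $\lambda=\gamma\zeta$ with $\zeta$ bounded.

### C. The six small eigenvalues

**Even modes.** An even mode must leave $\phi'(0+)$ unchanged. This means $f'(0)=q\beta(0)$ and $\delta(Rv)(0)=-p\beta(0)$. Take the decaying solution with $\beta(0)=1$ and $f'(0)=q$. The remaining condition is

$$
\mathcal E(\lambda)\equiv\tfrac12\nu\,\delta M(0)-qf(0)+pR(0)=0.\tag{20}
$$

At fixed $\hat p$ and $\zeta$, Eq. (16) shows that $f$ is odd in $\gamma$ and $\beta$ is even. Up to $O(\gamma^3)$,

$$
f=\frac\lambda2\left(\frac Q2+xQ'\right)-\frac q2Q',\qquad\delta M=-\frac12(\lambda x-q)\rho.
$$

In particular, $\mathcal E(0)=\gamma^2[\hat p+\pi/8+O(\gamma^2)]$. By the implicit function theorem, we can choose $\hat p=-\pi/8+O(\gamma^2)$ so that

$$
\mathcal E(0)=\pi^3\gamma^4/2048.\tag{21}
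$$

This fixes the stationary state and $h$.

Equation (15) now gives, up to $O(\gamma^4)$,

$$
\int\delta j=-\frac\nu4\left(\frac{G\lambda}2-\frac{\pi q}4\right),\qquad
\int x\,\delta j=-\frac\nu4\left(\frac{\pi^3\lambda}{64}-\frac{Gq}2\right),
$$

and, up to $O(\gamma^5)$,

$$
\int v\,\delta j=-\frac{\gamma\nu}4\left(\frac{\pi^3\lambda}{128}-\frac{Gq}2\right),\qquad
\int v^2\delta\rho=\gamma^2\lambda\left(\frac{\pi\ln2}8-\frac{\pi^3}{128}\right)+C_1\gamma^3.
$$

The last formula uses $\int(M/\rho)^2(x\rho)'=2\int M^2/\rho-2\int xM$. The $C_k$ denote constants independent of $\lambda$ and $\gamma$.

Substitution in Eqs. (18) and (19) yields

$$
f(0)=\frac\lambda4-\frac{\nu^2(2G\lambda-\pi q)}{64}+C_2\gamma^2\lambda+C_3\gamma^3+O(\gamma^5),
$$

$$
\delta M(0)=\frac q2+\lambda\left[\frac{\pi^3z}{512}-\frac{Gq\lambda}{16}-\frac{3p}8+\gamma^2\left(\frac{\pi^3}{64}-\frac{\pi\ln2}4\right)\right]+C_4\gamma^3+O(\gamma^5).
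$$

Insert these in Eq. (20). The terms $\pm q\lambda/4$ cancel. The terms containing $G$ add up to $Gq\gamma z/16$, and $\nu^2$ differs from $z$ by an affine function of $\lambda$. Using Eq. (21), we obtain

$$
\mathcal E=\frac{\pi^3}{1024}\left[z^2+K\gamma^2z+\tfrac12\gamma^4+C_5\gamma^3\lambda\right]+O(\gamma^6),\tag{22}
$$

$$
K=\frac{24+7\pi^2+16G-128\ln2}{\pi^2}=1.927\ldots\tag{23}
$$

The constant $C_5$ vanishes. Indeed, the even spectrum is invariant under $\Lambda\to-\Lambda$. By Hurwitz's theorem, the zero set of the limiting quartic in $\Lambda/\gamma=\zeta+1$ has the same symmetry. Since $z=\Lambda^2-\gamma^2$, the only odd term of this quartic is $C_5\Lambda/\gamma$. Comparing its values at a pair of opposite nonzero roots gives $C_5=0$. If all its roots are zero, the same conclusion is immediate.

Thus $Z=z/\gamma^2$ tends to a root of $Z^2+KZ+\frac12=0$. Since $K>\sqrt2$ and $K\ne3/2$, the two roots are distinct, negative and different from $-1$. They give four distinct eigenvalues

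$$
\lambda=\gamma\left[-1\pm\sqrt{1+Z}+o(1)\right],
$$

all with negative real parts.

**Odd modes.** These require $f(0)=\beta(0)=0$. Take the decaying solution with $\beta(0)=0$ and $f'(0)=1$. To leading order, $f=-Q'/2$ and $\delta j=\nu\rho/4$. Equation (18) gives

$$
2f(0)=-\frac{q\nu}4+\frac{\pi\nu^2}{32}-p+O(\gamma^3)=\frac\pi{32}\left(z+4\gamma^2\right)+O(\gamma^3).
$$

There are thus two more eigenvalues, $\lambda=\gamma[-1\pm i\sqrt3+o(1)]$.

We have found all six eigenvalues counted in the Lemma, and each has $\operatorname{Re}\lambda<0$. The TS pinned to one HS is therefore stable.

**The cubic counterpart.** For $n=1$, Eq. (16) holds with $6R^2$ in place of $15R^4$, and Eqs. (18) and (20) are unchanged. Now $R''(0)=-1+O(\gamma^2)$ and $q=\gamma+O(\gamma^3)$, and the leading order suffices.

The even solution is $f=\frac\lambda2(xQ)'-qQ'$, so $\mathcal E=z/4+\gamma^2+p+O(\gamma^3)$. The odd solution is $f=-Q'$, for which Eq. (18) gives $f(0)=z/4-p+O(\gamma^3)$. With $p=-\gamma^2/2$, each parity contributes the pair $\lambda=\gamma[-1\pm i+o(1)]$. This state is stable too.

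### D. Adding the second HS

*Proof of Theorem 2.* Fix a small $\gamma$. Let $U$ be the stable state just constructed, and let $U_0=O(\gamma)$ be the small stationary state for the same single HS. Put

$$
U_d=U(x-d)+e^{-i\chi}U_0(x+d).
$$

Its residual in Eq. (2) consists of nonlinear cross terms. These tend to zero in $H^1$ as $d\to\infty$, uniformly in $\chi$.

Shift the origin to the right-hand HS. The difference $A(U_d)-A(U)$ is then a bounded operator on $H^1$. It has norm $O(\gamma)$ and tends strongly to zero as $d\to\infty$.

By the Neumann series, the resolvents on $|\Lambda|=r$ are uniformly bounded and converge strongly. So do the spectral projections, which all have rank $2n+2$. The restrictions of $A(U_d)$ to their ranges are therefore represented by convergent matrices. Hence the small eigenvalues converge to those of $A(U)$, and $(A(U_d)-\gamma)^{-1}$ is uniformly bounded on $H^1$ for large $d$.

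The contraction principle now gives an exact stationary state $U_d+o(1)$. Its small eigenvalues have $\operatorname{Re}\Lambda<\gamma$ for large $d$, so it is stable by the Lemma. Its power at $x<0$ tends to $\|U_0\|_{L^2}^2=O(\gamma^2)$, which gives $\mathrm{SB}=1-O(\gamma^2)$.

The second state is obtained in the same way from $U_0(x-d)+e^{-i\chi}U(x+d)$. ∎

## V. Conclusion

A phase shift $0<\chi<\pi$ is not necessary for SB in the LL equation with a double HS. In the cubic model, stable asymmetric solitons exist for in-phase pumps at every separation with $\sinh d>1$. For antiphase pumps they exist at every separation, with at most finitely many possible exceptions. Equations (6) and (7) give their asymmetry and stability window. In the quintic model, an HS stabilizes the TS, and a widely separated pair supports almost complete SB of either sign for any $\chi$.

These results are asymptotic in the loss, and we give no explicit bound on how small $\gamma$ must be. The stable states occupy open parameter regions, but the regions established here are narrow and lie just above the soliton's existence threshold. Their extent at moderate loss remains open, as does the behavior at the zeros of $\kappa$ for $\chi=\pi$.
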